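\documentclass[a4paper,12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\makeatletter
\renewcommand{\section}{\@startsection{section}{1}{0pt}%
{3.5ex plus 1ex minus .2ex}{2.3ex minus .2ex}{\normalfont\normalsize\bfseries}}
\renewcommand{\subsection}{\@startsection{subsection}{2}{0.7cm}%
{1.5ex plus 0.2ex minus .2ex}{-1ex}{\normalfont\normalsize\bfseries}}
\makeatother

\numberwithin{equation}{section}
\newtheorem{theorem}{\indent Theorem}
\newtheorem{corollary}{\indent Corollary}
\newtheorem{proposition}{\indent Proposition}[section]
\newtheorem{lemma}{\indent Lemma}[section]
\newtheorem{observation}{\indent Observation}[section]
\renewcommand{\proofname}{\indent\textup{\textbf{Proof}}}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
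\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\tp}{\mathrm{tp}}

\begin{document}

\begin{center}
{\LARGE The binary words containing overlaps\\[3pt] form a context-free language}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove that the set of binary words containing an overlap is context-free. This settles the last
case of a problem posed by Berstel in 1984; over three or more letters the answer is known to be
negative. More generally, for a rational number $\alpha$, the binary words containing a repetition of
exponent at least $\alpha$ form a context-free language if and only if $\alpha\le 7/3$. The grammar
performs desubstitution by the Thue--Morse morphism, and it is arranged so that any mismatch between
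independent branches of a derivation creates a repetition. By the same method, the words that do not
occur in a given primitive morphic word form a context-free language. As a consequence, all three
languages whose status was left open by Rampersad in 2007 are context-free and inherently ambiguous.
\end{abstract}

\section*{Introduction}

To see that a word contains a repetition, one has to compare two adjacent factors in the same
direction, which is an unnatural task for a pushdown automaton. Ross and Winklmann~\cite{RW} and
Ehrenfeucht and Rozenberg~\cite{ER} proved that the words containing a square do not form a context-free
language if the alphabet has at least three letters. Berstel~\cite{Ber84} raised the corresponding problem
for overlaps. Using the interchange lemma~\cite{ORW}, Gabarr\'o~\cite{Gab} gave a negative answer for
four or more letters, and Rampersad~\cite{Ram} did so for three letters.

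For two letters this method fails, because there are only polynomially many overlap-free
words~\cite{RS}. The best result known to us is again due to Rampersad~\cite{Ram}. He proved that none of the
following languages has an \emph{unambiguous} context-free grammar:
\begin{itemize}
\item[(a)] the binary words containing an overlap;
\item[(b)] the binary words having a conjugate that contains an overlap;
\item[(c)] for a fixed $k\ge2$, the words that do not occur in the generalized Thue--Morse word
$\mathbf t_k$, the fixed point of the morphism $i\mapsto i\,(i{+}1)$ of the alphabet $\mathbb Z/k\mathbb Z$ that starts with $0$.
\end{itemize}
He left open whether these languages are context-free. The closest positive result is Berstel's
theorem~\cite{Ber86} that the complement of the set of \emph{prefixes} of a word generated by a morphism is
context-free. For factors one has no origin from which to count positions, so a different argument is needed.

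We show that all three languages are context-free. Our starting point is the method used by Plyushchenko
and Shur~\cite{PS} for the word problem in the free Burnside semigroup satisfying $x^2=x^3$. They remove
short tails from a word, recognize an image under the Thue--Morse morphism by the parity of the positions
of double letters, and repeat with the preimage. This method goes back to the factorization theorem of
Restivo and Salemi~\cite{RS}, and finite-state descriptions of such chains of preimages were used by
Carpi~\cite{Car} and Cassaigne~\cite{Cas} to count overlap-free words. We turn the chain into a grammar.
A context-free grammar cannot force two of its branches to apply the morphism equally many times. The new
point is that it does not have to: if the branches meet at a suitable position, then unequal numbers of
applications violate the parity condition, and the resulting word contains a repetition anyway.

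We now fix the notation. Put $\Sigma=\{0,1\}$. The empty word is $\lambda$, the length of a word $W$ is
$|W|$, its letters are $W[1],\dotsc,W[|W|]$, and $W[i\dotso j]$ stands for $W[i]\dotsm W[j]$. A language is
\textit{factorial} if it contains all factors of its words. The words $UV$ and $VU$ are \textit{conjugates}.
A word $W$ has \textit{period} $p\ge1$ if $W[i]=W[i{+}p]$ whenever both sides are defined. For a real number
$\alpha\ge1$, let $\cP(\alpha)$ be the set of words over $\Sigma$ having a factor with some period $p$ and
length at least $\alpha p$. The set $\cP(\alpha^+)$ is defined in the same way, with length greater than
$\alpha p$. An \textit{overlap} is a word $cYcYc$, where $c$ is a letter. Thus the language~(a) is $\cP(2^+)$.

\begin{theorem}\label{Th1}
Let $\alpha\ge1$ be rational. If $\alpha\le7/3$, then $\cP(\alpha)$ is context-free. If $\alpha<7/3$, then
$\cP(\alpha^+)$ is context-free. In particular, the binary words containing an overlap form a context-free
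language.
\end{theorem}

The number $7/3$ is the point where the growth of binary power-free languages changes from polynomial to
exponential~\cite{KS}. It is the exact threshold for our problem as well.

\begin{theorem}\label{Th2}
Let $\alpha$ be real. If $\alpha>7/3$, then $\cP(\alpha)$ is not context-free. If $\alpha\ge7/3$, then
$\cP(\alpha^+)$ is not context-free.
\end{theorem}

The two theorems cover all rational exponents. We do not decide which irrational exponents in the
interval $(2,7/3)$ give context-free languages.

A morphism is \textit{primitive} if, under some power of it, the image of each letter contains all
letters. An infinite word is \textit{primitive morphic} if it is a letter-to-letter image of a fixed point of
a primitive morphism. By a theorem of Durand~\cite{Dur13}, these are exactly the uniformly recurrent morphic
words.

\begin{theorem}\label{Th3}
For every primitive morphic word $\bx$, the finite words that are not factors of $\bx$ form a context-free
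language.
\end{theorem}

The words $\mathbf t_k$ are primitive morphic. The language~(b) consists of the conjugates of the words
in~(a), and taking all conjugates preserves context-freeness~\cite{Mas,Osh}. Together with~\cite{Ram}, this gives

\begin{corollary}
The languages \textup{(a)}, \textup{(b)}, and \textup{(c)} are context-free and inherently ambiguous.
\end{corollary}

Sect.~\ref{Tools} contains a general construction of grammars. Theorem~\ref{Th1} is derived from it in
Sect.~\ref{ProofOne}. Theorem~\ref{Th2} is proved independently in Sect.~\ref{Beyond}. In
Sect.~\ref{Return} we apply the construction once more to get Theorem~\ref{Th3}.

\section{Basic tools}\label{Tools}

In the first three subsections $\Delta$ is a finite alphabet, $\sigma\colon\Delta^*\to\Delta^*$ is a morphism
with $|\sigma(c)|\ge2$ for every letter $c$, and $\cF\subseteq\Delta^*$ is a factorial language such that
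$\sigma(\cF)\subseteq\cF$. In the applications, every word outside $\cF$ is a word that we wish to accept. So we
only have to control which words \emph{of $\cF$} a grammar generates.

\subsection{Cutting rules.}
Let $\cR$ and $\cL$ be sets of words of the same length $\ell\ge1$. Call a word \textit{right-rigid} if it has a
suffix in $\cR$, and \textit{left-rigid} if it has a prefix in $\cL$. A word with both properties is
\textit{rigid}. The pair $(\cR,\cL)$ is a \textit{cutting rule} for $(\sigma,\cF)$ if the following two
conditions hold.
\begin{itemize}
\item[(C1)] If $A$ is right-rigid, $B$ is left-rigid, $i,j\ge0$, and $\sigma^i(A)\sigma^j(B)\in\cF$, then $i=j$.
\item[(C2)] There is a number $r\ge2\ell$ such that each word of length $r$ in $\cF$ has a factor belonging to
the product $\cR\cL$.
\end{itemize}
Until the end of Subsection~\ref{Linear} we assume that a cutting rule and the number $r$ are given.

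\subsection{Grammars for iterated images.}
Fix an integer $m\ge3r$. A \textit{tile} is a word $Z\in\cF$ with $r\le|Z|\le m$. For each tile $Z$ we introduce a
nonterminal $[Z]$ with the productions
\begin{equation}\label{TileProd}
[Z]\to Z\qquad\text{and}\qquad [Z]\to[Z_1]\dotsm[Z_n].
\end{equation}
A production of the second kind is present for each factorization $\sigma(Z)=Z_1\dotsm Z_n$ into tiles such
that $Z_1,\dotsc,Z_{n-1}$ are right-rigid and $Z_2,\dotsc,Z_n$ are left-rigid. We allow $n=1$. There are finitely
many productions.

\begin{lemma}\label{Tiles}
For each tile $Z$, the words of $\cF$ derivable from $[Z]$ are exactly the words $\sigma^j(Z)$, $j\ge0$.
\end{lemma}

\begin{proof}
First we check that every tile has a production of the second kind. Suppose that $W\in\cF$ and $|W|>m$.
By (C2), applied to $W[r{+}1\dotso2r]$, we have $W=Z'W'$, where $Z'$ is a right-rigid tile of length at most $2r$,
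the word $W'$ is left-rigid, and $|W'|\ge r$. Start with $W=\sigma(Z)$ and split off tiles in this way until the
remainder has length at most $m$. This gives a required factorization. Since
$\sigma^{j+1}(Z)=\sigma^j(Z_1)\dotsm\sigma^j(Z_n)$, induction on $j$ shows that $[Z]$ derives all words $\sigma^j(Z)$.

Conversely, let $[Z]$ derive a word $W\in\cF$. We use induction on the length of the derivation. If the first step
is $[Z]\to Z$, then $W=\sigma^0(Z)$. Otherwise it is $[Z]\to[Z_1]\dotsm[Z_n]$. The words derived from
$[Z_1],\dotsc,[Z_n]$ are factors of $W$, so they lie in $\cF$. Hence
$W=\sigma^{j_1}(Z_1)\dotsm\sigma^{j_n}(Z_n)$ for some $j_1,\dotsc,j_n\ge0$. Applying (C1) to each two adjacent
factors, we get $j_1=\dotsb=j_n$. Therefore $W=\sigma^{j_1+1}(Z)$.
\end{proof}

\subsection{Linear systems.}\label{Linear}
A \textit{linear system} consists of finitely many variables and finitely many rules of the forms
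\[
\sX\to W\qquad\text{and}\qquad \sX\to U\sigma(\sY)V,
\]
where $\sX,\sY$ are variables and $U,V,W\in\Delta^*$. It defines the least family of languages $L(\sX)$ such that
$W\in L(\sX)$ for each rule of the first form and $U\sigma(L(\sY))V\subseteq L(\sX)$ for each rule of the second
form. So the words of $L(\sX)$ are obtained by repeatedly applying $\sigma$ and attaching tails, under the control of
a finite automaton. The system is \textit{compatible with $\cF$} if, for each rule $\sX\to U\sigma(\sY)V$ and each
$W\in L(\sY)$, the condition $U\sigma(W)V\in\cF$ implies $W\in\cF$.

The languages $L(\sX)$ need not be context-free. Nevertheless, they look context-free from inside $\cF$.

\begin{proposition}\label{Transfer}
Suppose that $(\sigma,\cF)$ has a cutting rule, and let $\sX_0$ be a variable of a linear system compatible with $\cF$.
Then there is a context-free language $\cG$ such that $\cG\cap\cF=L(\sX_0)\cap\cF$.
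\end{proposition}

\begin{proof}
Let $e$ bound the lengths of the words $U,V,W$ in the rules, and let $\kappa$ be the maximum of $|\sigma(c)|$ over
$c\in\Delta$. Put $N=\max\{9r,e{+}1\}$ and $m=2e+\kappa N$. Tiles are defined with respect to this $m$.
The proof has three steps.\medskip

\textbf{Step 1.} We define the grammar. Its nonterminals are the start symbol $\sS$, the symbols $[Z]$, and the
triples $\langle\sX,P,Q\rangle$, where $\sX$ is a variable and $P,Q$ are words of length at most $4r$. Besides
\eqref{TileProd}, it has the following productions.
\begin{itemize}
\item[(G1)] $\sS\to W$ for each $W\in L(\sX_0)$ with $|W|<N$.
\item[(G2)] $\sS\to P\,\langle\sX_0,P,Q\rangle\,Q$ whenever $P$ is right-rigid and $Q$ is left-rigid.
\item[(G3)] $\langle\sX,P,Q\rangle\to[Z]$ whenever $Z$ is a rigid tile and $PZQ\in L(\sX)$.
\item[(G4)] $\langle\sX,P,Q\rangle\to[Z]\,\langle\sY,P',Q'\rangle\,[Z']$ whenever $Z$ is a left-rigid tile with a
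suffix in $\sigma(\cR)$, $Z'$ is a right-rigid tile with a prefix in $\sigma(\cL)$, and the system has a rule
$\sX\to U\sigma(\sY)V$ such that
\[
U\sigma(P')=PZ,\qquad \sigma(Q')V=Z'Q.
\]
\end{itemize}
The grammar is finite. Let $\cG$ be the language it generates.\medskip

\textbf{Step 2.} We prove that $\cG\cap\cF\subseteq L(\sX_0)$. The main point is the following assertion:
\begin{itemize}
\item[$(*)$] \textit{each word of $\cF$ derivable from $\langle\sX,P,Q\rangle$ has the form $\sigma^j(W)$, where
$j\ge0$, the word $W$ is rigid, and $PWQ\in L(\sX)$.}
\end{itemize}
If the derivation starts with (G3), then $(*)$ follows from Lemma~\ref{Tiles}. Let it start with (G4). By
Lemma~\ref{Tiles} and induction, the derived word is
\[
\sigma^i(Z)\,\sigma^j(W')\,\sigma^{i'}(Z'),
\]
where $W'$ is rigid and $P'W'Q'\in L(\sY)$. The first factor ends with $\sigma^{i+1}(A)$ for some $A\in\cR$, and the
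last one begins with $\sigma^{i'+1}(B)$ for some $B\in\cL$. Two applications of (C1) give $i+1=j=i'+1$. So the derived
word equals $\sigma^i(W)$ for $W=Z\sigma(W')Z'$. This word $W$ is rigid, and
\[
PWQ=U\sigma(P'W'Q')V\in L(\sX).
\]
Thus $(*)$ holds.

Now take a word of $\cG\cap\cF$. If it is produced by (G1), it lies in $L(\sX_0)$. Otherwise, by $(*)$, it equals
$P\sigma^j(W)Q$, where $P$ is right-rigid, $W$ is rigid, and $PWQ\in L(\sX_0)$. Condition (C1) gives $j=0$, as
required.\medskip

\textbf{Step 3.} We prove that each word $W_0\in L(\sX_0)\cap\cF$ lies in $\cG$. By (G1), we may assume that
$|W_0|\ge N$. Follow a derivation of $W_0$ in the system until the first word shorter than $N$ appears. Since $N>e$,
we obtain words $W_i\in L(\sX_i)$, $0\le i\le n+1$, and rules $\sX_i\to U_i\sigma(\sX_{i+1})V_i$, $0\le i\le n$, such that
\[
W_i=U_i\sigma(W_{i+1})V_i,\qquad |W_i|\ge N\quad(0\le i\le n),\qquad |W_{n+1}|<N.
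\]
Then $|W_n|\le m$. All the words $W_i$ lie in $\cF$ by compatibility.

For $i\le n$, apply (C2) to the factor of length $r$ that follows the first $3r$ letters of $W_i$, and to the one that
precedes its last $3r$ letters. We get
\[
W_i=P_iC_iQ_i,\qquad 3r\le|P_i|,|Q_i|\le4r,\qquad |C_i|\ge r,
\]
where $P_i$ is right-rigid, $C_i$ is rigid, and $Q_i$ is left-rigid.

Let $i<n$, and write $P_{i+1}=P'A$ with $A\in\cR$. Both $P_i$ and $U_i\sigma(P')$ are prefixes of $W_i$, and
\[
|U_i\sigma(P')|\ge2(3r-\ell)\ge5r\ge|P_i|+r.
\]
Hence $U_i\sigma(P_{i+1})=P_iZ_i$, where $Z_i$ ends with $\sigma(A)$ and $r\le|Z_i|\le e+4\kappa r\le m$. As a factor of
$W_i$, the word $Z_i$ is a tile. Symmetrically, $\sigma(Q_{i+1})V_i=Z_i'Q_i$ for a tile $Z_i'$ having a prefix in
$\sigma(\cL)$. Comparing the two factorizations of $W_i$, we see that
\begin{equation}\label{Core}
C_i=Z_i\,\sigma(C_{i+1})\,Z_i'.
\end{equation}
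In particular, $Z_i$ is left-rigid and $Z_i'$ is right-rigid. So the grammar contains the productions
\[
\langle\sX_i,P_i,Q_i\rangle\to[Z_i]\,\langle\sX_{i+1},P_{i+1},Q_{i+1}\rangle\,[Z_i']\quad(i<n),\qquad
\langle\sX_n,P_n,Q_n\rangle\to[C_n].
\]
By Lemma~\ref{Tiles}, equality \eqref{Core}, and downward induction on $i$, the nonterminal $\langle\sX_i,P_i,Q_i\rangle$
derives $\sigma^j(C_i)$ for every $j\ge0$. Taking $i=j=0$ and using (G2), we get $W_0\in\cG$.
\end{proof}

\subsection{A cutting rule for the Thue--Morse morphism.}
Let $\varphi(0)=01$ and $\varphi(1)=10$, and put $\cF_0=\Sigma^*\setminus\cP(7/3)$. This language is factorial. We need two
known facts about it. The first is due to Shur~\cite{Shur}, and the second to Karhum\"aki and Shallit; both are proved
in~\cite[Theorems~5 and~6]{KS}.

\begin{proposition}\label{Known}
\textup{1)} A word $W$ lies in $\cF_0$ if and only if $\varphi(W)$ does.

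\textup{2)} Each word of $\cF_0$ equals $U\varphi(W)V$ for some $W\in\cF_0$ and $U,V\in\{\lambda,0,1,00,11\}$.
\end{proposition}

A \textit{double} is an occurrence of $00$ or $11$. A double in a finite word is \textit{internal} if it contains neither
the first nor the last position. Words in which all doubles start at positions of one parity are called uniform
in~\cite{PS}. The next observation says that the words of $\cF_0$ are uniform away from their ends.

\begin{observation}\label{Parity}
In a word $W\in\cF_0$, all internal doubles start at positions of the same parity.
\end{observation}

\begin{proof}
Let two consecutive internal doubles start at $i<i'$. The letters of $W[i{+}1\dotso i']$ alternate. Since $01010$ and
$10101$ are not in $\cF_0$, we have $i'-i\le4$. If $i'-i=1$, then $W$ contains a cube. If $i'-i=3$, then
$W[i\dotso i{+}4]=ccdcc$ with $c\ne d$. This factor has a neighbouring letter on each side, and both letters equal $d$,
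because $W$ has no cubes. But $dccdccd$ has period $3$ and length $7$. So $i'-i\in\{2,4\}$.
\end{proof}

\begin{lemma}\label{TMCut}
The sets
\[
\cR=\{\varphi(Y)c\mid Y\in\Sigma^3,\ c\in\Sigma\},\qquad \cL=\{c\varphi(Y)\mid Y\in\Sigma^3,\ c\in\Sigma\}
\]
form a cutting rule for $(\varphi,\cF_0)$.
\end{lemma}

\begin{proof}
We claim that no word $\varphi(Y)c\varphi(Y')$ with $|Y|=|Y'|=3$ and $c\in\Sigma$ belongs to $\cF_0$. Otherwise
$Y,Y'\in\cF_0$, so each of these two words contains both letters. Then the word $\varphi(Y)c\varphi(Y')$, which has
length $13$, has a double starting at position $2$ or $4$ and a double starting at position $9$ or $11$. This
contradicts Observation~\ref{Parity}.

Let $A$ be right-rigid, let $B$ be left-rigid, and let $\varphi^i(A)\varphi^j(B)\in\cF_0$. If $i<j$, then
$A\varphi^{j-i}(B)\in\cF_0$ by Proposition~\ref{Known},~1). If $i>j$, then $\varphi^{i-j}(A)B\in\cF_0$. Each of these two
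words has a factor excluded by the claim. This proves (C1).

By Proposition~\ref{Known},~2), a word of length $18$ in $\cF_0$ has a factor $\varphi(Z)$ with $|Z|=7$. The first half of
$\varphi(Z)$ lies in $\cR$ and the second half lies in $\cL$. So (C2) holds with $r=18$.
\end{proof}

\section{Proof of Theorem~\ref{Th1}}\label{ProofOne}

Every binary word of length $4$ contains a square, so for $\alpha<2$ both languages are cofinite. Let $\alpha\ge2$, and
let $\cP$ be the language in question. Put $I=[0,1)$ if $\cP=\cP(\alpha)$, and $I=(0,1]$ if $\cP=\cP(\alpha^+)$. By the
restrictions on $\alpha$,
\begin{equation}\label{Outside}
\Sigma^*\setminus\cF_0\subseteq\cP.
\end{equation}

Call a word a \textit{root} if it equals $\varphi^k(Z)$ for some $k\ge0$ and $Z\in\Sigma^*$ with $1\le|Z|\le7$. The next
lemma is a weak form of the classical description of circular overlap-free words. We include its short proof.

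\begin{lemma}\label{Roots}
If all conjugates of a nonempty word $Y$ lie in $\cF_0$, then $Y$ is conjugate to a root.
\end{lemma}

\begin{proof}
We use induction on $|Y|$ and may assume that $|Y|\ge8$. All factors of length $8$ of the two-sided infinite word
$\dotsm YYY\dotsm$ lie in $\cF_0$. Hence this word has doubles, and two consecutive doubles start at distance at most
$4$. They are internal in a factor of length at most $8$, so this distance is even by Observation~\ref{Parity}. Thus all
doubles start at positions of one parity. It follows that $|Y|$ is even and that the infinite word splits into blocks
$01$ and $10$. So $Y$ is conjugate to $\varphi(Y')$ for some $Y'$. The morphism $\varphi$ maps conjugates of $Y'$ to
conjugates of $Y$. Therefore all conjugates of $Y'$ lie in $\cF_0$, and the inductive assumption applies to $Y'$.
\end{proof}

Let $q$ be the denominator of $\alpha$, and let $D$ be the finite set of all multiples of $1/q$ in the interval $[-2,0]$.
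For $c,d\in\Sigma$ and $\delta\in D$, define
\[
\cK(c,d,\delta)=\{W\mid\text{for some root }Y,\ cWd\text{ is a factor of a power of }Y\text{ and }|W|=\alpha|Y|+\delta\}.
\]

\begin{lemma}\label{PowerSystem}
The languages $\cK(c,d,\delta)$ are defined by a linear system over the morphism $\varphi$.
\end{lemma}

\begin{proof}
Take a variable $\sX(c,d,\delta)$ for each triple. Include the rule $\sX(c,d,\delta)\to W$ for each of the finitely many
words $W$ that satisfy the definition of $\cK(c,d,\delta)$ with a root of length at most $7$. Include also the rules
\[
\sX(c,d,\delta)\to U\varphi\bigl(\sX(c',d',\delta')\bigr)V
\]
such that $U,V\in\{\lambda,0,1\}$, the word $cU$ is a suffix of $\varphi(c')$, the word $Vd$ is a prefix of $\varphi(d')$,
and $\delta=2\delta'+|U|+|V|$.

Consider such a rule and a word $W'\in\cK(c',d',\delta')$ with a root $Y'$. Put $W=U\varphi(W')V$. Then $cWd$ is a factor
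of $\varphi(c'W'd')$, and hence of a power of the root $\varphi(Y')$. Moreover, $|W|=\alpha|\varphi(Y')|+\delta$. So all
words generated from $\sX(c,d,\delta)$ lie in $\cK(c,d,\delta)$.

Conversely, let $W\in\cK(c,d,\delta)$ with a root $Y$. We use induction on $|Y|$ and may assume that $|Y|>7$. Then
$Y=\varphi(Y')$ for a root $Y'$, and $W$ is nonempty. Fix an occurrence of $cWd$ in a word $\varphi(Y'^{\,n})$. The
complete $\varphi$-blocks inside $W$ give a factorization $W=U\varphi(W')V$ with $|U|,|V|\le1$. Let $\varphi(c')$ and
$\varphi(d')$ be the blocks containing $c$ and $d$. Then $c'W'd'$ is a factor of $Y'^{\,n}$, and
\[
\delta'=|W'|-\alpha|Y'|=\frac{\delta-|U|-|V|}{2}
\]
is a multiple of $1/q$ lying in $[-2,0]$. Thus $W'\in\cK(c',d',\delta')$, and $W$ is obtained from $W'$ by one of our rules.
\end{proof}

By Proposition~\ref{Known},~1), every linear system over $\varphi$ is compatible with $\cF_0$. So Lemma~\ref{TMCut} and
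Proposition~\ref{Transfer} provide context-free languages $\cG(c,d,\delta)$ with
\[
\cG(c,d,\delta)\cap\cF_0=\cK(c,d,\delta)\cap\cF_0.
\]
It remains to verify the equality
\begin{equation}\label{Main}
\cP=\bigcup_{\substack{c,d\in\Sigma,\ \delta\in D\\ \delta+2\in I}}\Sigma^*\,c\,\cG(c,d,\delta)\,d\,\Sigma^*,
\end{equation}
since its right-hand side is context-free.

Let $W\in\cG(c,d,\delta)$ and $\delta+2\in I$. If $W\notin\cF_0$, then $W\in\cP$ by \eqref{Outside}. If $W\in\cF_0$, then
$W\in\cK(c,d,\delta)$. In this case $cWd$ has a period $p$ with $|cWd|-\alpha p\in I$, and so $cWd\in\cP$. Hence the
right-hand side of \eqref{Main} is contained in $\cP$.

Conversely, take a word of $\cP$, and let $M$ be a shortest factor of it that lies in $\cP$. (For $\cP=\cP(2^+)$, the word
$M$ is almost overlap-free in the sense of~\cite{PS}.) By minimality, $M$ has a period $p$ with $|M|-\alpha p\in I$.
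By \eqref{Outside}, all proper factors of $M$ lie in $\cF_0$. Since $|M|\ge2p$, these factors include all conjugates of
$M[1\dotso p]$. By Lemma~\ref{Roots}, the word $M$ is a factor of a power of a root of length $p$. Write $M=cWd$ with
$c,d\in\Sigma$, and put $\delta=|W|-\alpha p$. Then $\delta\in D$, $\delta+2\in I$, and
\[
W\in\cK(c,d,\delta)\cap\cF_0\subseteq\cG(c,d,\delta).
\]
This proves \eqref{Main} and Theorem~\ref{Th1}.

\section{Exponents beyond $7/3$}\label{Beyond}

In this section we prove Theorem~\ref{Th2}. We follow the scheme of Gabarr\'o~\cite{Gab} and Rampersad~\cite{Ram}, combined
with a binary encoding from~\cite{KS}. Three known results are used. The first one is the interchange lemma~\cite{ORW}.

\begin{proposition}\label{Interchange}
For each context-free language $\cP$ there is a constant $C$ with the following property. Let $2\le p\le N$, and let $\cA$
be a set of words of length $N$ from $\cP$. Then there are a set $\cB\subseteq\cA$ with $|\cB|\ge|\cA|/(C(N+1)^2)$ and an
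interval $J$ of positions with $p/2\le|J|\le p$ such that, for all $W,W'\in\cB$, the word that agrees with $W'$ on $J$ and
with $W$ outside $J$ lies in $\cP$.
\end{proposition}

The second one is Currie's theorem~\cite{Cur}: for every $n\ge18$ there is a word of length $n$ over $\{0,1,2\}$ all of
whose conjugates are square-free. The third one concerns the morphism
\begin{align*}
h(0)&=011010011001001101001, & h(1)&=100101100100110010110,\\
h(3)&=011010011011001101001, & h(2)&=100101100110110010110.
\end{align*}
All four images have length $21$. The words $h(0)$ and $h(3)$ differ in exactly one position.

\begin{proposition}[{\cite[Lemma~8 and Fact~9]{KS}}]\label{Code}
\textup{1)} If a word $W$ over $\{0,1,2,3\}$ is square-free, then $h(W)\notin\cP((7/3)^+)$.

\textup{2)} If $h(c_1c_2)=Uh(c)V$ for letters $c_1,c_2,c$ and nonempty words $U,V$, then $V$ is not a prefix of the image of
a letter.
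\end{proposition}

Let $\cP$ be one of the languages of Theorem~\ref{Th2}, and assume that it is context-free. Put $f(p)=\lceil\alpha p\rceil$ if
$\cP=\cP(\alpha)$, and $f(p)=\lfloor\alpha p\rfloor+1$ if $\cP=\cP(\alpha^+)$. A word lies in $\cP$ exactly when it has a
factor with some period $p$ and length at least $f(p)$. The function $f$ is strictly increasing, and $f(p)>7p/3$.

Take a large $n$ and a word $Z$ of length $n$ given by Currie's theorem. Write $Z^\omega$ for $ZZZ\dotsm$.

\begin{observation}\label{NoShort}
The word $Z^\omega$ has no factor $YY$ with $0<|Y|<n$.
\end{observation}

\begin{proof}
If $2|Y|\le n$, then $YY$ is a factor of a conjugate of $Z$, which is impossible. Let $n/2<|Y|<n$, and put $s=n-|Y|$. For
$|Y|$ consecutive values of $i$, which we may take greater than $n$, we have
$Z^\omega[i]=Z^\omega[i{+}|Y|]=Z^\omega[i{-}s]$. So $Z^\omega$ has a factor of length $|Y|+s=n$ with period $s<n/2$. This factor is
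a conjugate of $Z$ containing a square, a contradiction.
\end{proof}

Let $\pi$ be the morphism that replaces $3$ by $0$ and fixes $0,1,2$. Put $p=21n$ and $N=f(p)$. For each
$Y\in\pi^{-1}(Z)$, let $W_Y$ be the prefix of length $N$ of $h(Y)^\omega$. These words are distinct and belong to $\cP$. Apply
Proposition~\ref{Interchange} to the set $\cA$ of all words $W_Y$.

The interval $J$ contains at least $n/2-2$ and at most $n$ complete $h$-blocks. Any four consecutive letters of $Z^\omega$
include $0$, because they form a square-free word. So the letters of $W_Y$ on $J$ determine at least $n/8-2$ of the
independent choices between $0$ and $3$ in $Y$. Hence at most $2^{2-n/8}|\cA|$ words of $\cA$ can coincide on $J$. Since
$N=O(n)$ and $n$ is large, $\cB$ contains two words that differ on $J$. Interchanging them, we get a word $H\in\cP$ of length
$N$ with two properties.
\begin{itemize}
\item[--] The word $H$ does not have period $p$. Indeed, let $i\in J$ be a position at which a letter was changed. At least
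one of $i-p$ and $i+p$ is a position of $H$. It lies outside $J$, so the letter there was not changed.
\item[--] The word $H$ is a prefix of $h(T)$ for an infinite word $T$ with $\pi(T)=Z^\omega$. This holds because $h(0)$ and
$h(3)$ differ in a single position.
\end{itemize}

Let $V$ be a factor of $H$ with a period $q$ and with $|V|\ge f(q)$. Its prefix of length $\lfloor7q/3\rfloor+1$ lies in
$\cP((7/3)^+)$. All factors of $T$ of length $n$ are square-free, so by Proposition~\ref{Code},~1) this prefix meets more than
$n$ blocks. Hence it is longer than $21(n-1)$, and $q>9n-10>150$.

It follows that $V[1\dotso q]$ contains two consecutive complete blocks. They occur again $q$ positions to the right. By
Proposition~\ref{Code},~2), this second occurrence starts at a block boundary. So $q=21q'$ for an integer $q'\ge6$. The
complete blocks of $V$ form the image of a factor of $T$ that has period $q'$ and length at least
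$|V|/21-2>7q'/3-2\ge2q'$. Applying $\pi$ and Observation~\ref{NoShort}, we obtain $q'\ge n$, that is, $q\ge p$. Now
\[
f(p)=|H|\ge|V|\ge f(q)
\]
forces $q=p$ and $V=H$. But $H$ does not have period $p$. This contradiction proves Theorem~\ref{Th2}.

\section{Return words and nonfactors of morphic words}\label{Return}

Here we prove Theorem~\ref{Th3}. For a general morphism there is no parity test, and we find a cutting rule by counting.
The role of the parity test passes to recognizability, in the sense of Moss\'e~\cite{Mos}, which we obtain from Durand's
return words.

Let $\bx$ be a primitive morphic word over an alphabet $\Gamma$. It is uniformly recurrent. If $\bx$ is periodic, then its
factors form a regular language and there is nothing to prove. So we assume that $\bx$ is not periodic.

\subsection{Return morphisms.}
Let $u$ be a nonempty prefix of a uniformly recurrent word $\bx$. Cut $\bx$ before each occurrence of $u$. Only finitely many
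different pieces appear, and they are called the \textit{return words} to $u$. Number them in the order of their first
appearance. Then $\bx=\theta(\by)$, where $\by$ is the sequence of numbers and the morphism $\theta$ sends a number to its
return word. The word $\by$ is a \textit{derived word} of $\bx$, and $\theta$ is the \textit{return morphism} with
\textit{marker} $u$. A derived word is again uniformly recurrent.

For each letter $c$, the word $\theta(c)u$ contains exactly two occurrences of $u$, one at each end. By induction on $|W|$
this gives

\begin{observation}\label{Marker}
Let $W$ be any word over the alphabet of $\by$. Then $\theta(W)u$ begins with $u$. If $X\theta(W)u$ is a prefix of $\bx$, then
$X=\theta(X')$ for a word $X'$ such that $X'W$ is a prefix of $\by$.
\end{observation}

We use the following results of Durand~\cite{Dur98}.

\begin{proposition}\label{Durand}
\textup{1)} If $\theta$ is the return morphism of $\bx$ with marker $u$, and $\theta'$ is the return morphism of the
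corresponding derived word with marker $v$, then $\theta\theta'$ is the return morphism of $\bx$ with marker $\theta(v)u$.

\textup{2)} A primitive morphic word has only finitely many derived words.
\end{proposition}

Pass from our word $\bx$ to a derived word, then to a derived word of the latter, and so on. By Proposition~\ref{Durand},
some word repeats. So we have
\[
\bx=\theta(\by),\qquad \by=\sigma(\by),
\]
where $\theta$ is a return morphism of $\bx$ with a marker $u$, and $\sigma$ is a return morphism of $\by$ with a marker $v$.
Let $\Delta$ be the alphabet of $\by$, and let $\cF$ be the set of its factors. Then $\sigma(\cF)\subseteq\cF$. Since $\by$ is
uniformly recurrent and not periodic,
\begin{itemize}
\item[$(**)$] \textit{for each $s\ge1$, only finitely many words of $\cF$ have period $s$.}
\end{itemize}
Each power $\sigma^n$, $n\ge1$, is a return morphism of $\by$. Its marker $v_n$ satisfies $|v_n|\ge n$, and the word
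$\sigma^n(c)v_n\in\cF$ has period $|\sigma^n(c)|$. By $(**)$, we get $|\sigma^n(c)|\to\infty$ for each letter $c$. Uniform
recurrence now shows that $\sigma$ is primitive. Replacing $\sigma$ by a power, we assume that $|\sigma(c)|\ge2$ for all
$c\in\Delta$.

\subsection{A cutting rule for a return morphism.}
Put $b=|v|$. We first show that a margin of $b$ letters suffices to invert every power of $\sigma$.

\begin{lemma}\label{Invert}
Let $n\ge0$, $W,Z\in\Delta^*$, and $|Z|\ge b$. If $X\sigma^n(WZ)$ is a prefix of $\by$, then $X=\sigma^n(X')$ for a word $X'$ such
that $X'W$ is a prefix of $\by$.
\end{lemma}

\begin{proof}
The case $n=0$ is trivial. Let $n>0$. Since $|\sigma(Z)|\ge2b$, Observation~\ref{Marker} gives $\sigma(Z)=vZ'$ with $|Z'|\ge b$.
Thus $\sigma^n(WZ)=\sigma^{n-1}(\sigma(W)vZ')$. By induction, $X=\sigma^{n-1}(X'')$, where $X''\sigma(W)v$ is a prefix of $\by$.
One more application of Observation~\ref{Marker} finishes the proof.
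\end{proof}

\begin{lemma}\label{GeneralCut}
For some power $\tau$ of $\sigma$, the pair $(\tau,\cF)$ has a cutting rule.
\end{lemma}

\begin{proof}
Since $\sigma$ is primitive, the Perron--Frobenius theorem gives an integer $K$ such that $|\sigma^n(c)|\le K|\sigma^n(d)|$ for
all $n\ge0$ and $c,d\in\Delta$. Put $C=|\Delta|^{b+Kb+1}$. By $(**)$, choose $\ell_0$ so that no word of $\cF$ of length at least
$\ell_0$ has a period $s\le2C$. Then choose $\tau=\sigma^n$, $n\ge1$, so that $|\tau(c)|\ge\ell_0$ for all letters $c$. Define
\begin{align*}
\cA&=\{A\in\Delta^{\ell_0}\mid A\tau(Z)\in\cF\text{ for some }Z\in\Delta^b\},\\
\cB&=\{B\in\Delta^{\ell_0}\mid \tau(Z)B\in\cF\text{ for some }Z\in\Delta^b\}.
\end{align*}
By Lemma~\ref{Invert} with $W=\lambda$, each occurrence of such a word $\tau(Z)$ in $\by=\tau(\by)$ starts at a boundary of
$\tau$-blocks. So each word of $\cA$ is a suffix of the $\tau$-image of a letter. For the same reason, a word $\tau(Z)B$ from
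the definition of $\cB$ is a prefix of $\tau(Z')$ for some $Z'\in\Delta^{Kb+1}$. The pair $(Z,Z')$ determines $B$. Hence
$|\cA|,|\cB|\le C$.

Put $\ell=\ell_0+2b$. Let $\cR$ consist of the words of length $\ell$ having no suffix in $\cA$, and let $\cL$ consist of the
words of length $\ell$ having no prefix in $\cB$.

We check (C1). Let $A$ be right-rigid, let $B$ be left-rigid, and let $\tau^i(A)\tau^j(B)\in\cF$. Suppose that $i<j$. Write
$\tau^{j-i-1}(B)=ZZ'$ with $|Z|=b$ and $|Z'|\ge b$. Then $\tau^i(A\tau(Z)\tau(Z'))\in\cF$, and Lemma~\ref{Invert} gives
$A\tau(Z)\in\cF$. So $A$ has a suffix in $\cA$, a contradiction. Suppose that $i>j$, and let $B_0$ be the prefix of $B$ of length
$\ell_0$. Then $\tau^j(\tau^{i-j}(A)B)\in\cF$, and Lemma~\ref{Invert} gives $\tau^{i-j}(A)B_0\in\cF$. The word $\tau^{i-j}(A)$ ends
with $\tau(Z)$ for some $Z\in\Delta^b$. So $B_0\in\cB$, again a contradiction.

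We check (C2) with $r=2\ell+2C$. A word of length $r$ from $\cF$ has $2C+1$ factorizations $AB$ with $|A|,|B|\ge\ell$. By the
choice of $\ell_0$, the suffixes of length $\ell_0$ of these words $A$ are pairwise distinct. So at most $C$ of the words $A$ fail
to be right-rigid. Similarly, at most $C$ of the words $B$ fail to be left-rigid. A remaining factorization yields a factor
from $\cR\cL$.
\end{proof}

From now on we write $\sigma$ for the morphism $\tau$ of Lemma~\ref{GeneralCut}, and $v$ for its marker.

\subsection{Extension types.}
Let $g$ be the sum of $|u|$, $|v|$, and the greatest length of an image of a letter under $\theta$ or $\sigma$. Take an
occurrence in $\bx$ of a word $W$ with $|W|\ge g$, and cut it before the first and before the last occurrence of $u$ inside it.
We get
\begin{equation}\label{DecX}
W=U\theta(W')V,\qquad W'\in\cF,\quad |U|,|V|\le g,\quad V\text{ begins with }u.
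\end{equation}
In the same way, each word $W\in\cF$ with $|W|\ge g$ has a factorization
\begin{equation}\label{DecY}
W=U\sigma(W')V,\qquad W'\in\cF,\quad |U|,|V|\le g,\quad V\text{ begins with }v.
\end{equation}
Define the \textit{type} of a word $W\in\Delta^*$ by
\[
\tp(W)=\{(P,Q)\in\Delta^{g+1}\times\Delta^{g+1}\mid PWQ\in\cF\}.
\]
There are finitely many types. Since $\by$ is recurrent, $\tp(W)$ is nonempty exactly when $W\in\cF$.

\begin{observation}\label{Types}
Let $W\in\Delta^*$.

\textup{1)} Suppose that $|U|,|V|\le g+1$ and $V$ begins with $u$. Then $U\theta(W)V$ is a factor of $\bx$ if and only if, for some
$(P,Q)\in\tp(W)$, the word $U$ is a suffix of $\theta(P)$ and $V$ is a prefix of $\theta(Q)$.

\textup{2)} Suppose that $|U|,|V|\le2g+2$ and $V$ begins with $v$. Then $U\sigma(W)V\in\cF$ if and only if, for some
$(P,Q)\in\tp(W)$, the word $U$ is a suffix of $\sigma(P)$ and $V$ is a prefix of $\sigma(Q)$.
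\end{observation}

\begin{proof}
Sufficiency is clear in both statements. For necessity, take an occurrence far from the beginning of the infinite word. By
Observation~\ref{Marker}, it arises from an occurrence of $W$ in $\by$. Let $P$ and $Q$ be the words of length $g+1$ that precede
and follow this occurrence. Their images are at least as long as $U$ and $V$, so the pair $(P,Q)$ is as required.
\end{proof}

\begin{lemma}\label{TypeCF}
For each nonempty type $t$ there is a context-free language $\cG_t\subseteq\Delta^*$ such that $\cG_t\cap\cF$ is the set of all
words of type $t$.
\end{lemma}

\begin{proof}
Let $|U|,|V|\le g$, and let $V$ begin with $v$. Apply Observation~\ref{Types},~2) to the words $PU$ and $VQ$ for all
$P,Q\in\Delta^{g+1}$. It shows that $\tp(U\sigma(W)V)$ depends only on $U$, $V$, and $\tp(W)$.

Take a variable $\sX_t$ for each nonempty type $t$. Include the rules $\sX_t\to W$ for all words $W$ of type $t$ with $|W|<g$.
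Include the rule $\sX_t\to U\sigma(\sX_{t'})V$ whenever $U,V$ are as above and $\tp(W)=t'$ implies $\tp(U\sigma(W)V)=t$. All words
of $L(\sX_t)$ have type $t$. Conversely, every word of type $t$ lies in $L(\sX_t)$, by \eqref{DecY} and induction on the length.
All these languages are contained in $\cF$, so the system is compatible with $\cF$. Now apply Proposition~\ref{Transfer}.
\end{proof}

\begin{proof}[\indent\textup{\textbf{Proof of Theorem~\ref{Th3}}}]
Consider the triples $(U,t,V)$ in which $t$ is a nonempty type, $U,V\in\Gamma^*$ have length at most $g+1$, and $V$ begins with
$u$. Call such a triple \textit{forbidden} if there is no pair $(P,Q)\in t$ such that $U$ is a suffix of $\theta(P)$ and $V$ is a
prefix of $\theta(Q)$. Let $\cG$ consist of all nonfactors of $\bx$ of length at most $g+1$, together with the languages
$U\theta(\cG_t)V$ for all forbidden triples. Then $\Gamma^*\cG\,\Gamma^*$ is context-free. We show that it is the set of all
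nonfactors of $\bx$.

Each word of $\cG_t$ has either type $t$ or the empty type. So no word of $\cG$ is a factor of $\bx$, by
Observation~\ref{Types},~1).

Conversely, every nonfactor of $\bx$ contains a nonfactor $M$ all of whose proper factors occur in $\bx$. If $|M|\le g+1$, then
$M\in\cG$. Otherwise $M=cWd$, where $c,d$ are letters and $W$ is a factor of $\bx$ with $|W|\ge g$. Write $W=U\theta(W')V$ as in
\eqref{DecX}, and put $t=\tp(W')$. Then $W'\in\cG_t$, and the triple $(cU,t,Vd)$ is forbidden by Observation~\ref{Types},~1).
Hence $M\in\cG$, and the theorem is proved.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{Ber84} J.~Berstel, Some recent results on squarefree words, in: \textit{STACS 84}, Lecture Notes in Comput. Sci.
\textbf{166}, Springer, 1984, 14--25.

\bibitem{Ber86} J.~Berstel, Every iterated morphism yields a co-CFL, \textit{Inform. Process. Lett.} \textbf{22} (1986), 7--9.

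\bibitem{Car} A.~Carpi, Overlap-free words and finite automata, \textit{Theoret. Comput. Sci.} \textbf{115} (1993), 243--260.

\bibitem{Cas} J.~Cassaigne, Counting overlap-free binary words, in: \textit{STACS 93}, Lecture Notes in Comput. Sci.
\textbf{665}, Springer, 1993, 216--225.

\bibitem{Cur} J.~D.~Currie, There are ternary circular square-free words of length $n$ for $n\ge18$,
\textit{Electron. J. Combin.} \textbf{9} (2002), N10.

\bibitem{Dur98} F.~Durand, A characterization of substitutive sequences using return words, \textit{Discrete Math.}
\textbf{179} (1998), 89--101.

\bibitem{Dur13} F.~Durand, Decidability of uniform recurrence of morphic sequences, \textit{Internat. J. Found. Comput. Sci.}
\textbf{24} (2013), 123--146.

\bibitem{ER} A.~Ehrenfeucht, G.~Rozenberg, On the separating power of EOL systems, \textit{RAIRO Inform. Th\'eor.}
\textbf{17} (1983), 13--22.

\bibitem{Gab} J.~Gabarr\'o, Some applications of the interchange lemma, \textit{Bull. EATCS} \textbf{25} (1985), 19--21.

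\bibitem{KS} J.~Karhum\"aki, J.~Shallit, Polynomial versus exponential growth in repetition-free binary words,
\textit{J. Combin. Theory Ser. A} \textbf{105} (2004), 335--347. Statement numbers refer to arXiv:math/0304095.

\bibitem{Mas} A.~N.~Maslov, Cyclic shift operation for languages, \textit{Probl. Inf. Transm.} \textbf{9} (1973), 333--338.

\bibitem{Mos} B.~Moss\'e, Puissances de mots et reconnaissabilit\'e des points fixes d'une substitution,
\textit{Theoret. Comput. Sci.} \textbf{99} (1992), 327--334.

\bibitem{ORW} W.~Ogden, R.~J.~Ross, K.~Winklmann, An ``interchange lemma'' for context-free languages,
\textit{SIAM J. Comput.} \textbf{14} (1985), 410--415.

\bibitem{Osh} T.~Oshiba, Closure property of the family of context-free languages under the cyclic shift operation,
\textit{Trans. IECE} \textbf{55-D} (1972), 119--122.

\bibitem{PS} A.~N.~Plyushchenko, A.~M.~Shur, Almost overlap-free words and the word problem for the free Burnside semigroup
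satisfying $x^2=x^3$, arXiv:1102.4315 (2011).

\bibitem{Ram} N.~Rampersad, On the context-freeness of the set of words containing overlaps,
\textit{Inform. Process. Lett.} \textbf{102} (2007), 74--78; arXiv:math/0610067.

\bibitem{RS} A.~Restivo, S.~Salemi, Overlap free words on two symbols, in: \textit{Automata on Infinite Words},
Lecture Notes in Comput. Sci. \textbf{192}, Springer, 1985, 198--206.

\bibitem{RW} R.~Ross, K.~Winklmann, Repetitive strings are not context-free, \textit{RAIRO Inform. Th\'eor.}
\textbf{16} (1982), 191--199.

\bibitem{Shur} A.~M.~Shur, The structure of the set of cube-free $\mathbb Z$-words in a two-letter alphabet,
\textit{Izv. Math.} \textbf{64} (2000), 847--871.

\end{thebibliography}

\end{document}
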